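\documentclass[reqno,a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[in]{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prb}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\red}{red}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Polynomial dynamical systems and differentiation of Abelian functions of $(n,s)$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
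For all coprime $n<s$ we write down, in closed Lax form, polynomial vector fields that differentiate the Abelian functions of $(n,s)$-curves with respect to the parameters of the curve. We compute their commutators and prove that they account for all projectable polynomial vector fields. The case $(2,9)$ is Bunkova's solution in genus $4$.
\end{abstract}
\maketitle

\section{Introduction}

Fix coprime integers $2\leqslant n<s$ and put $g=(n-1)(s-1)/2$. The \emph{family of $(n,s)$-curves} is $\mathcal V_\lambda=\{f=0\}\subset\C^2$, where
\begin{equation}\label{f}
f=y^n-x^s-\sum\lambda_{ns-ni-sj}\,x^iy^j,\qquad 0\leqslant i\leqslant s-2,\quad 0\leqslant j\leqslant n-2,\quad ni+sj<ns .
\end{equation}
The weights are $\wt x=n$, $\wt y=s$, $\wt\lambda_k=k$. Let $d$ be the number of parameters and let $\mathcal P=\C[\lambda]$. The \emph{modality} $m=2g-d$ is zero exactly for $n=2$ and for $(3,4)$, $(3,5)$. The pair $(2,2g+1)$ gives the hyperelliptic curves.

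The singular curves form the \emph{discriminant} $\Sigma\subset\C^d$. Over $\B=\C^d\setminus\Sigma$ lies the bundle $\mathcal U\to\B$ of Jacobians. The rational functions on $\mathcal U$ are Abelian along the fibers, and we write $\mathcal F$ for their field. The coordinates $t_i$ along the fibers are indexed by the set $I$ of the $g$ gaps of the semigroup generated by $n$ and $s$. With $\sigma(t,\lambda)$ the sigma function and $\partial_i=\partial/\partial t_i$, put
\[
\zeta_i=\partial_i\ln\sigma,\qquad \wp_{i,j}=-\partial_i\zeta_j,\qquad \wp_{i,j,k}=\partial_k\wp_{i,j}.
\]

\begin{prb}[see \cite{BL}]\label{p1}
Give $d+g$ generators of the $\mathcal F$-module $\Der\mathcal F$, together with their commutators.
\end{prb}

For a polynomial map $\rho\colon\C^{d+g}\to\C^d$, a vector field $\D$ is \emph{projectable} with \emph{pushforward} $L$ if $\D\circ\rho^*=\rho^*\circ L$ on $\mathcal P$.

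\begin{prb}[for $n=2$ see \cite{B3,B4}]\label{p2}
Construct a birational map $\varphi\colon\mathcal U\dashrightarrow\C^{d+g}$ that turns $\mathcal U\to\B$ into a polynomial map $\rho$. Give $d+g$ projectable polynomial vector fields that are independent everywhere over $\B$, and determine their polynomial Lie algebra in the sense of \cite{BPol}.
\end{prb}

Genus $1$ goes back to \cite{FS}. For hyperelliptic curves both problems are solved in \cite{B2} for $g=2$, in \cite{B3} for $g=3$, and in \cite{B4} for $g=4$. In \cite{B4} two of the even fields are fixed by tables, five more are defined by iterated commutators, and the relations are checked by computation. A scheme for general $g$ is proposed in \cite{B18}. Explicit differentiation formulas for hyperelliptic functions of every genus are obtained in \cite{BB23} and applied to the Gauss--Manin connection in \cite{BB24}. For the link with the Mumford system see \cite{Bu23}.

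For $(n,s)$-curves, Problem \ref{p1} is treated in \cite{BL} by means of the heat equations of \cite{BL04}; see also \cite{EGOY}. The general shape of the operators \eqref{LL} and of the relations \eqref{com} below is due to \cite{BL}. These operators act in the transcendental coordinates $t$. We know of no earlier solution of Problem \ref{p2} for any $n\geqslant3$.

Here we solve Problem \ref{p2} for all $(n,s)$, with no restriction on the modality. Section \ref{s2} recalls the fields tangent to $\Sigma$. Section \ref{s3} realizes $\C^{d+g}$ as a space of polynomial $n\times n$ matrices. In Section \ref{s4} a single formula \eqref{DL} lifts every polynomial field $L$ tangent to $\Sigma$ to a polynomial field $\D_L$. In Section \ref{s5} we identify $\D_L$ with a derivation written in terms of $\zeta_i$, whose coefficients are given by residues. Section \ref{s6} contains the commutators. There we also find \emph{all} projectable polynomial fields, and show that $\varphi$ has constant Jacobian and that $\rho^{-1}(\Sigma)$ is a free divisor when $m=0$. Section \ref{s7} evaluates the formulas for $n=2$ and recovers those of \cite{B4}.

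Several tools are borrowed. Matrix models of affine Jacobians are due to Mumford \cite{Mum} and Beauville \cite{Bea}, and normal forms for curves totally ramified at infinity appear in \cite[\S4.3.1]{DM} and \cite{SZ}. Lemma \ref{nf} is a gauge fixing in the manner of \cite{DS}. The fields $\D_i$ are the usual isospectral Lax flows, and spectral projectors are used to express logarithmic derivatives of theta functions in \cite{Dub}. The matrix $K$ is Kato's adiabatic connection \cite{Kato}. The symmetric ordering in \eqref{DL} was suggested by the Virasoro action on half-differentials, cf.\ \cite{GO}.

\section{Vector fields tangent to the discriminant of the family}\label{s2}

The material of this section is standard in singularity theory, cf.\ \cite{BPol,Sai}. We include a proof because for $m>0$ the family \eqref{f} is not versal.

Let $\mathcal E$ be the free $\mathcal P$-module on the $2g$ monomials $x^iy^j$ with $i\leqslant s-2$, $j\leqslant n-2$. Let $\mathcal E_0$ be spanned by the $d$ of them that occur in the sum \eqref{f}. The leading terms of $f_x$ and $f_y$ are $-sx^{s-1}$ and $ny^{n-1}$, so division by them gives $\mathcal P[x,y]=\mathcal E\oplus(f_x,f_y)$. For $a\in\mathcal E$ let $\mu(a)\in\mathcal E$ be the remainder of $af$. Then $\Delta=\det\mu$ vanishes exactly on $\Sigma$. If $\mu(a)\in\mathcal E_0$, the equation $L_af=\mu(a)$ defines a vector field $L_a$ on $\C^d$.

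\begin{lem}\label{tang}
For a polynomial vector field $L$ on $\C^d$ the following are equivalent:
\begin{enumerate}
\item $L$ is tangent to $\Sigma$;
\item $Lf$ vanishes on $\mathcal Z=\{f=f_x=f_y=0\}\subset\C^{d+2}$;
\item there are $a,p,q\in\mathcal P[x,y]$ with
\begin{equation}\label{apq}
Lf=af+pf_x+qf_y;
\end{equation}
\item $L=L_a$ for some $a\in\mu^{-1}(\mathcal E_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The equations of $\mathcal Z$ eliminate the parameters at the monomials $1,x,y$ (for $n=2$, those at $1,x$ and the variable $y$). So $(f,f_x,f_y)$ is a prime ideal, $\mathcal Z\simeq\C^{d-1}$, and (2)$\Leftrightarrow$(3). The map $\mathcal Z\to\Sigma$ is finite and surjective, so its differential is onto $T\Sigma$ at a generic point. On $\mathcal Z$ the covector $d_\lambda f$ is nonzero and equals $df$. Hence its kernel is $T\Sigma$, and (1)$\Leftrightarrow$(2). Replacing $a$ in \eqref{apq} by its remainder gives (3)$\Rightarrow$(4). The converse is clear.
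\end{proof}

Denote the Lie algebra of these fields by $\mathscr L_\B$. Put $\widetilde L=L-p\partial_x-q\partial_y$, so that $\widetilde Lf=af$. It follows that
\begin{equation}\label{brk}
[L_a,L_{a'}]=L_{a''},\qquad a''\equiv\widetilde L_aa'-\widetilde L_{a'}a \pmod{(f_x,f_y)}.
\end{equation}
We single out $d$ \emph{basic fields}. For $m=0$ they are the $L_a$ with $a$ a monomial, and they form a basis of $\mathscr L_\B$ with determinant $\pm\Delta$. For $m>0$ they are $\Delta\,\partial/\partial\lambda_k$, which lie in $\mathscr L_\B$ by Cramer's rule. In both cases they are independent on $\B$ and their $\mathcal P$-span is closed under brackets.

\section{Polynomial model of the universal bundle of Jacobians}\label{s3}

Put $x=z^n$. The equation $f=0$ has a solution $y=z^s(1+O(z^{-1}))\in\mathcal P((z^{-1}))$ with $n$ distinct conjugates. So every $\mathcal V_\lambda$ is reduced and irreducible, with one place $\infty$ at infinity. We write $\res$ for the residue at this place. For differentials with no other poles set $\langle\eta,\eta'\rangle=\res\bigl((\int\eta)\,\eta'\bigr)$.

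For $i\in I$ let $\omega_i$ be $dx/f_y$ times the monomial of weight $2g-1-i$. Choose $r_i\in\mathcal P[x,y]\,dx/f_y$, homogeneous of weight $i$, with
\begin{equation}\label{sympl}
\langle\omega_i,r_j\rangle=\delta_{ij},\qquad\langle r_i,r_j\rangle=0 .
\end{equation}
They are obtained by orthogonalization from the monomials of weights $2g-1+i$, whose pairing with the $\omega_j$ is triangular with constant diagonal. Let $u=(u_i)=\int_\infty\omega$ be the Abel map, and let $R_i\in\mathcal P((z^{-1}))$ be the primitive of $r_i$ without constant term.

We use the following properties of the sigma function attached to $(\omega,r)$ for $\lambda\in\B$; see \cite{BEL,Nak,Fay}.
\begin{itemize}
\item[(S1)] In normalized coordinates $v$ with period matrix $\tau$ one has $\sigma=c(\lambda)e^{\Omega(v)}\theta[\delta](v|\tau)$, where $\Omega$ is a quadratic form and $\delta$ is half-integer. The function $\sigma$ is even or odd, and for any cycle
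\[
\sigma\Bigl(t+\oint\omega\Bigr)=\pm\sigma(t)\exp\Bigl(-\sum_i\Bigl(t_i+\frac12\oint\omega_i\Bigr)\oint r_i\Bigr).
\]
\item[(S2)] Let $D$ be effective of degree $g$ and $t=u(D)$. Then $\sigma(t)\ne0$ if and only if $h^0(D-\infty)=0$. In that case $D$ is the zero divisor of $P\mapsto\sigma(t-u(P))$.
\end{itemize}
Let $\Theta\subset\mathcal U$ be the divisor $\sigma=0$.

Let $e_0,\dots,e_{n-1}$ be the standard basis of $\C[x]^n$, and extend it by $e_{k+n}=xe_k$. Define the matrix $\Lambda$ by $\Lambda e_k=e_{k+1}$. With $\mathsf Z=\operatorname{diag}(1,z,\dots,z^{n-1})$, write $\deg X\leqslant j$ if $\mathsf ZX\mathsf Z^{-1}=O(z^j)$. Thus $\deg(x^jE_{lk})=nj+l-k$. A matrix that is $O(x^{-1})$ has negative degree. The polynomial matrices of negative degree are the constant strictly upper triangular ones; call this space $\mathfrak n$.

Let $\widetilde\M$ be the set of polynomial matrices with $\deg(M-\Lambda^s)<s$. Such a matrix is in \emph{normal form} if
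\begin{equation}\label{M}
Me_k=e_{k+s}+\sum_{l=0}^{s-1}\xi_{l,k}\,e_l,\qquad k=0,\dots,n-1 .
\end{equation}
We set $\wt\xi_{l,k}=s+k-l$. For a polynomial matrix $Y$ with $\deg Y<s$, let $\pr Y\in\mathfrak n$ be the matrix whose $(l,k)$ entry is the coefficient of $e_{s+l}$ in $Ye_k$. Then \eqref{M} says that $\pr(M-\Lambda^s)=0$.

\begin{lem}\label{nf}
Each $M\in\widetilde\M$ is brought to normal form by conjugation with a unique element of $1+\mathfrak n$. If $M$ is in normal form, the operator $T(N)=\pr(NM)$ on $\mathfrak n$ is nilpotent. For $\deg Y<s$ the matrix
\begin{equation}\label{red}
\red(Y)=Y+[N,M],\qquad N=\sum_{j\geqslant0}T^j(\pr Y),
\end{equation}
is the only element of $Y+[\mathfrak n,M]$ annihilated by $\pr$.
\end{lem}

\begin{proof}
Put $T_0(N)=\pr(N\Lambda^s)$. A homogeneous $N\in\mathfrak n$ of degree $-j$ has the form $Ne_k=c_ke_{k-j}$, where $c_k$ is $n$-periodic and vanishes for $k\equiv0,\dots,j-1$. The operator $T_0$ replaces $c_k$ by $c_{k+s}$ for the remaining $k$. Each progression $k,k+s,\dots,k+(n-1)s$ contains a multiple of $n$, so $T_0^n=0$.

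Conjugation by $1+N$ changes $\pr(M-\Lambda^s)$ by $(T_0-1)N$ plus terms of lower degree. Induction on $j$ gives existence, and the leading term of the conjugating matrix gives uniqueness. Since $T-T_0$ lowers the degree, $T$ is nilpotent. Finally, \eqref{M} implies $\pr(MN)=N$. So $\pr(Y+[N,M])=0$ is equivalent to $(1-T)N=\pr Y$.
\end{proof}

For $M\in\widetilde\M$ we have
\begin{equation}\label{lead}
\mathsf ZM\mathsf Z^{-1}=z^s\bigl(S^s+O(z^{-1})\bigr),
\end{equation}
where $S$ is the cyclic shift. Hence $\det(y-M)$ equals $y^n-x^s$ plus monomials of weight less than $ns$. Let $\M$ be the set of matrices \eqref{M} for which $\det(y-M)$ has the form \eqref{f}. This defines a polynomial map $\rho\colon\M\to\C^d$, and we omit $\rho^*$ from the notation where convenient.

Let $\chi$ and $\psi$ be the row and column eigenvectors of $M$ with eigenvalue $y$, normalized by $\chi_0=\psi_{n-1}=1$. The matrix $S^s$ has simple spectrum, so \eqref{lead} gives
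\begin{equation}\label{asym}
\chi_k=z^k(1+O(z^{-1})),\qquad\psi_k=z^{n-1-k}(1+O(z^{-1})).
\end{equation}
For $\rho(M)\in\B$, let $D$ and $D^*$ be the polar divisors of $\chi$ and $\psi$ on the affine curve.

\begin{thm}\label{model}
The variety $\M$ is an affine space $\C^{d+g}$. Its coordinates are the $\xi_{l,k}$ other than $\xi_{s-n,0}$ and the $\xi_{ni,0}$ with $0\leqslant ni<s$. The map $M\mapsto(u(D),\rho(M))$ is an isomorphism $\rho^{-1}(\B)\to\mathcal U\setminus\Theta$. Moreover $\deg D=\deg D^*=g$ and $u(D^*)=-u(D)$.
\end{thm}

We denote the inverse isomorphism by $\varphi$. Thus $\mathcal F=\varphi^*\C(\M)$.

\begin{proof}
There are $ns-g$ monomials of weight less than $ns$. Those missing from \eqref{f} are $x^iy^{n-1}$ with $ni<s$, and $x^{s-1}$. Their coefficients in $\det(y-M)$ are homogeneous, of distinct weights $w=s-ni$ and $w=n$. The part of $\det(y-M)$ linear in $\xi$ is $-\sum_jy^j\tr\bigl(\Lambda^{s(n-1-j)}(M-\Lambda^s)\bigr)$. So the coefficient of weight $w$ contains the term $-\xi_{s-w,0}$. Solving for these variables in increasing order of weight proves the first claim.

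Let $\rho(M)\in\B$. The module $H=\sum\C[x]\chi_k$ is stable under $y$ and contains $1$. So it is the space of sections of $\mathcal O(D)$ over the affine curve. By \eqref{asym} its basis $x^j\chi_k$ has pole orders $0,1,2,\dots$ at $\infty$. Thus $h^0(D+k\infty)=k+1$ for all $k\geqslant-1$, that is, $\deg D=g$ and $h^0(D-\infty)=0$.

Conversely, for such a divisor $D$ the Riemann--Roch theorem gives sections $\chi_k=z^k+\cdots$, $0\leqslant k<n$, unique up to $1+\mathfrak n$. They form a $\C[x]$-basis of $H$, and $y\chi=\chi M$ defines $M\in\widetilde\M$ with $\det(y-M)=f$. By Lemma \ref{nf} and (S2), our map is bijective.

We have $f_y=\tr\adj(y-M)$ and $f_x=-\tr(\adj(y-M)M')$, where the prime is $d/dx$. So $\adj(y-M)$ vanishes nowhere on the smooth affine curve. It equals $h_0\psi\chi$, where $h_0=f_y/(\chi\psi)$ has a pole of order $2g$ at $\infty$. Hence the divisor of $h_0$ is $D+D^*-2g\infty$, which gives the claims on $D^*$. Near any point, $D$ is cut out by the first entry of a nonvanishing row of $\adj(y-M)$. As its degree is constant, $D$ is a relative Cartier divisor and our map is a morphism. A bijective morphism of smooth complex varieties is an isomorphism.
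\end{proof}

\begin{ex}
For $(n,s)=(3,4)$ the space $\M=\C^9$ consists of the matrices
\[
\begin{pmatrix}
-\xi_{1,1}-\xi_{2,2}&\xi_{3,1}x+\xi_{0,1}&x^2+\xi_{3,2}x+\xi_{0,2}\\
x-\xi_{2,1}-\xi_{3,2}&\xi_{1,1}&\xi_{1,2}\\
\xi_{2,0}&x+\xi_{2,1}&\xi_{2,2}
\end{pmatrix}.
\]
\end{ex}

\section{Closed formulas for the projectable polynomial vector fields}\label{s4}

Consider the spectral projector
\[
\Pi=\frac{\adj(y-M)}{f_y}=\frac{\psi\chi}{\chi\psi}.
\]
By \eqref{asym}, $\deg\Pi\leqslant0$. Since $f_y=nz^{s(n-1)}(1+O(z^{-1}))$, the expansion of $\Pi$ at $\infty$ has coefficients in $\C[\M]$. Let $\nu$ index the $n$ sheets over the $x$-line. For a function $h$ on the curve, or a Laurent series in $z^{-1}$, put
\[
\widehat h=\sum_\nu h_\nu\Pi_\nu,\qquad\text{and let}\qquad K=\sum_\nu\Pi_\nu'\Pi_\nu=-\sum_\nu\Pi_\nu\Pi_\nu' .
\]
These matrices depend on $x$ only. If $h$ is a polynomial, then $\widehat h=h(x,M)$. If $h=O(z^j)$, then $\deg\widehat h\leqslant j$. From $\Pi_\nu\Pi_{\nu'}=\delta_{\nu\nu'}\Pi_\nu$ and $\sum\Pi_\nu=1$ we get
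\begin{equation}\label{kato}
\Pi'=[K,\Pi],\qquad\tr(\Pi K)=0,\qquad M'=\widehat{y'}+[K,M].
\end{equation}
A subscript $+$ denotes the polynomial part of a Laurent series in $x^{-1}$.

\begin{thm}\label{main}
Let $i\in I$, and let $L\in\mathscr L_\B$ with $p,q$ as in \eqref{apq}. Put $A_i=(\widehat{R_i})_+$ and $C=\frac12(\widehat pK+K\widehat p)$. The formulas
\begin{align}
\D_iM&=\red\bigl([A_i,M]\bigr),\label{Di}\\
\D_LM&=\red\Bigl(\tfrac12(\widehat pM'+M'\widehat p)-\widehat q-[C_+,M]\Bigr)\label{DL}
\end{align}
define polynomial vector fields on $\M$. They are projectable, with pushforwards $0$ and $L$.
\end{thm}

The matrices $A_i$ and $C_+$ are single residues:
\[
A_i(w)=-\res\frac{R_i\,\Pi\,dx}{x-w},\qquad C_+(w)=-\frac12\res\frac{p\,[d\Pi,\Pi]}{x-w}.
\]
Read as equations of motion for the entries of $M$, formulas \eqref{Di} and \eqref{DL} are polynomial dynamical systems in $\C^{d+g}$. The field $\D_i$ is homogeneous of weight $i$.

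\begin{proof}
Both arguments of $\red$ are polynomial in $x$ with coefficients in $\C[\M]$. The first equals $[A_i-\widehat{R_i},M]$, so it has degree less than $s$. On the curve \eqref{apq} gives $py'-q=-Lf/f_y=O(z^{s-1})$. Hence, by \eqref{kato}, the second argument equals $\widehat{(py'-q)}+[C-C_+,M]$, and it too has degree less than $s$. By Lemma \ref{nf}, both right-hand sides are defined, polynomial, and tangent to the space of matrices \eqref{M}. They have the form
\begin{equation}\label{form}
\dot M=\widehat{\dot y}+[B,M],
\end{equation}
where, for some $N\in\mathfrak n$,
\begin{equation}\label{BB}
\dot y=0,\quad B=A_i+N\qquad\text{or}\qquad\dot y=-Lf/f_y,\quad B=C-C_++N .
\end{equation}
On the curve, the variation of $\det(y-M)$ equals $-f_y\tr(\Pi\dot M)=-f_y\dot y$, which is $0$ or $Lf$. Polynomials of degree less than $n$ in $y$ that agree on the curve are equal. So the variation is $0$ or $Lf$ identically. This shows that the fields are tangent to $\M$ and gives their pushforwards.
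\end{proof}

\section{Lie algebra of derivations of Abelian functions: $(n,s)$ case}\label{s5}

For $L\in\mathscr L_\B$ define elements of $\mathcal P$ by
\begin{equation}\label{ab}
\alpha^L_{i,j}=\res\frac{p\,\omega_i\omega_j}{dx},\qquad\beta^L_{i,j}=\res\Bigl(Lu_j-p\frac{\omega_j}{dx}\Bigr)r_i .
\end{equation}
Here $L$ acts on the coefficients of the series $u_j(z)$. Put
\begin{equation}\label{LL}
\LL_L=L+\sum_{i,j\in I}\bigl(\beta^L_{i,j}t_i-\alpha^L_{i,j}\zeta_i\bigr)\partial_j .
\end{equation}

\begin{thm}\label{ident}
We have $\partial_i\circ\varphi^*=\varphi^*\circ\D_i$ and $\LL_L\circ\varphi^*=\varphi^*\circ\D_L$. Furthermore,
\begin{equation}\label{wp}
\tr(\Pi\,dA_i)=r_i-\sum_j\wp_{i,j}\,\omega_j,\qquad\wp_{i,j}=\res\bigl(R_j\tr(\Pi\,dA_i)\bigr).
\end{equation}
In particular, $\wp_{i,j}$ and $\wp_{i,j,k}=\D_k\wp_{i,j}$ are polynomials on $\M$.
\end{thm}

The proof follows the periods of the differential
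\[
\Phi=\sum_i\bigl(t_ir_i+\zeta_i(t)\,\omega_i\bigr),\qquad t=u(D).
\]
By \eqref{sympl}, $t_j=\langle\omega_j,\Phi\rangle$. Up to the end of this section $\rho(M)\in\B$.

\begin{lem}\label{per}
Along a tangent vector of the form \eqref{form}, with $B$ rational in $x$, the derivative of $\oint_\gamma\Phi$ equals $\oint_\gamma\tr(\Pi\,dB)$ for every cycle $\gamma$ avoiding the poles.
\end{lem}

\begin{proof}
Fix a generic point $P_0$ of the curve and put $u^0=u(P_0)$. The product $\chi(P)\psi(P_0)$ vanishes at the other points of the fiber $x=x(P_0)$. By \eqref{asym}, the function $\chi(P)\psi(P_0)/(x(P)-x(P_0))$ therefore has divisor $D_1+\infty-D-P_0$, with $D_1$ effective of degree $g$. Abel's theorem gives $u(D_1)=t+u^0$. In the same way, $\chi(P_0)\psi(P)/(x(P)-x(P_0))$ has divisor $D_2+\infty-D^*-P_0$ with $u(D_2)=u^0-t$. By (S2), with $u=u(P)$,
\[
\frac{\chi(P)\psi(P_0)}{\chi(P_0)\psi(P)}=\mathrm{const}\cdot\frac{\sigma(t+u^0-u)\,\sigma(t+u)}{\sigma(t-u^0+u)\,\sigma(t-u)},
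\]
since the right side is single-valued by (S1) and has the same divisor. Take the logarithmic differential in $P$ at $P=P_0$. We obtain
\[
\kappa:=\frac{d\chi\,\psi-\chi\,d\psi}{2\chi\psi}=\frac12\,d\ln\frac{\sigma(t+u)}{\sigma(t-u)}-\sum_i\zeta_i(t)\,\omega_i .
\]
By (S1), $\oint_\gamma(\kappa+\Phi)\in\pi\sqrt{-1}\,\mathbb Z$. So this integral is locally constant in $M$.

Now vary $M$, keeping the projection of $\gamma$ to the $x$-line fixed. Equation \eqref{form} gives $(M-y)(\dot\psi-B\psi)=0$, and similarly for $\chi$. Hence $\dot\psi=(B+\phi)\psi$ and $\dot\chi=\chi(\phi^*-B)$, where $\phi,\phi^*$ are rational functions on the curve. Then $\dot\kappa=\frac12d(\phi^*-\phi)-\tr(\Pi\,dB)$, and the claim follows.
\end{proof}

\begin{lem}\label{hol}
The differentials $\tr(\Pi\,dA_i)-r_i$ and $\tr(\Pi\,d(C-C_+))$ are holomorphic on the compact curve.
\end{lem}

\begin{proof}
We use two observations. If $X$ is polynomial in $x$, then $\tr(\Pi\,dX)$ is regular on the affine curve, because $dx/f_y$ is. If $X=O(x^{-1})$, then $\deg X'\leqslant-n-1$, so $\tr(\Pi\,dX)=O(z^{-2})\,dz$ is regular at $\infty$.

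By \eqref{kato}, $\tr(\Pi_\nu\Pi'_{\nu'})=0$ for all $\nu,\nu'$. Hence $\tr(\Pi\,d\widehat{R_i})=r_i$, and the first claim follows. For the second it suffices to show that $\tr(\Pi\,dC)=0$. We have $\tr(\Pi C)=p\tr(\Pi K)=0$. Therefore
\[
\tr(\Pi C')=-\tr([K,\Pi]C)=-\tr(\Pi[C,K])=-\tfrac12\tr(\Pi[\widehat p,K^2])=0,
\]
because $\widehat p$ commutes with $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
By the bilinear relations, $\langle\ ,\ \rangle$ is a form in the periods with constant coefficients. So it obeys the Leibniz rule when periods are differentiated. Note also that the constant matrix $N$ in \eqref{BB} does not affect $dB$.

The field $\D_i$ preserves the curve. Lemmas \ref{per} and \ref{hol} give
\[
\D_it_j=\langle\omega_j,\tr(\Pi\,dA_i)\rangle=\langle\omega_j,r_i\rangle=\delta_{ij},
\]
so $\D_i$ corresponds to $\partial_i$. Consequently $\tr(\Pi\,dA_i)$ has the same periods as $\partial_i\Phi=r_i-\sum_j\wp_{i,j}\omega_j$. Their difference is holomorphic, hence zero. Pairing with $r_j$ completes the proof of \eqref{wp}.

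The field $\widetilde L$ is tangent to $\{f=0\}$ and covers $L$. So the Lie derivative of $\omega_j$ along it is regular on the affine curve, and its periods are $L\oint\omega_j$. With $L$ acting at fixed $x$, this derivative is
\begin{equation}\label{nabla}
\nabla_L\omega_j=L\omega_j-d(p\,\omega_j/dx).
\end{equation}
Its primitive at $\infty$ is $Lu_j-p\,\omega_j/dx$. Thus $\langle\nabla_L\omega_j,\omega_i\rangle=-\alpha^L_{i,j}$ and $\langle\nabla_L\omega_j,r_i\rangle=\beta^L_{i,j}$. By Lemmas \ref{per} and \ref{hol},
\begin{equation}\label{key}
\text{the numbers }\D_L\oint_\gamma\Phi\text{ are the periods of a holomorphic differential.}
\end{equation}
That differential pairs to zero with $\omega_j$. Hence
\[
\D_Lt_j=\langle\nabla_L\omega_j,\Phi\rangle=\sum_i\bigl(\beta^L_{i,j}t_i-\alpha^L_{i,j}\zeta_i\bigr).
\]
Since $\D_L$ has pushforward $L$, it corresponds to $\LL_L$.
\end{proof}

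The numbers $\alpha^L_{i,j},\beta^L_{i,j}$ are determined by the periods $L\oint\omega_j$. So $\D_L$ does not depend on the choice of $p,q$, and it is $\mathcal P$-linear in $L$.

\section{Commutation relations and generators of the polynomial Lie algebra}\label{s6}

\begin{thm}\label{comm}
Let $L,L'\in\mathscr L_\B$, and let $\wp_{i,j}$, $\wp_{i,j,k}$ be the polynomials of Theorem \ref{ident}. Then $[\D_i,\D_j]=0$ and
\begin{equation}\label{com}
\begin{aligned}
{}[\D_i,\D_L]&=\sum_j\Bigl(\beta^L_{i,j}+\sum_k\alpha^L_{k,j}\wp_{i,k}\Bigr)\D_j,\\
[\D_L,\D_{L'}]&=\D_{[L,L']}+\frac12\sum_{i,j,k,l}\bigl(\alpha^L_{i,j}\alpha^{L'}_{k,l}-\alpha^{L'}_{i,j}\alpha^L_{k,l}\bigr)\wp_{i,j,k}\,\D_l,
\end{aligned}
\end{equation}
where $[L,L']$ is given by \eqref{brk}. The same relations hold for $\partial_i$ and $\LL_L$.
\end{thm}

\begin{proof}
Only the last formula is not immediate from \eqref{LL}. We work in the coordinates $(v,\lambda)$ of (S1). Put $\vartheta_k=\partial_{v_k}\ln\theta[\delta]$ and $\epsilon=2\pi\sqrt{-1}$. By (S1), the contribution of $\Omega$ cancels from the periods of $\Phi$, and
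\[
\oint_{\mathfrak a_k}\Phi=\vartheta_k,\qquad\oint_{\mathfrak b_k}\Phi=\epsilon v_k+\sum_l\tau_{kl}\vartheta_l .
\]
So \eqref{key} says that $\LL_Lv_l=-\sum_k\tilde\alpha^L_{kl}\vartheta_k$, where $\tilde\alpha^L=L\tau/\epsilon$. By the bilinear relations, $\tilde\alpha^L$ is the matrix of the form $-\langle\nabla_L\,\cdot,\cdot\rangle$ in the normalized basis of holomorphic differentials. Thus it is the tensor $\alpha^L$ in the coordinates $v$.

The heat equation for $\theta[\delta]$ reads $L\ln\theta[\delta]=\frac12\sum\tilde\alpha^L_{ij}(\vartheta_i\vartheta_j+\partial_{v_i}\vartheta_j)$, with $L$ acting at fixed $v$. Differentiating in $v_k$ gives $\LL_L\vartheta_k=\frac12\sum\tilde\alpha^L_{ij}\partial_{v_i}\partial_{v_j}\vartheta_k$. Since $L\tilde\alpha^{L'}-L'\tilde\alpha^L=\tilde\alpha^{[L,L']}$, we find
\[
\bigl([\LL_L,\LL_{L'}]-\LL_{[L,L']}\bigr)v_l=-\frac12\sum_{i,j,k}\bigl(\tilde\alpha^L_{ij}\tilde\alpha^{L'}_{kl}-\tilde\alpha^{L'}_{ij}\tilde\alpha^L_{kl}\bigr)\partial_{v_i}\partial_{v_j}\vartheta_k .
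\]
The third derivatives of $\ln\theta[\delta]$ and $\ln\sigma$ coincide. So this is the required identity between tensors.
\end{proof}

\begin{cor}\label{sol}
The fields $\D_i$, $i\in I$, and $\D_L$, where $L$ runs over the basic fields, solve Problem \ref{p2}. The corresponding fields $\partial_i$ and $\LL_L$ solve Problem \ref{p1}.
\end{cor}

\begin{proof}
Over $\B$ the $\D_i$ span the tangent spaces of the fibers, and the basic fields span those of the base. All coefficients in \eqref{com} are polynomials.
\end{proof}

For $m>0$ the basic fields need not generate $\mathscr L_\B$, and we do not exhibit a minimal set of generators. Nevertheless, our formulas give all projectable fields for every $m$.

\begin{thm}\label{all}
The projectable polynomial vector fields on $\M$ are exactly the fields
\[
\D_L+\sum_{i\in I}c_i\D_i,\qquad L\in\mathscr L_\B,\quad c_i\in\C[\M].
\]
This representation is unique.
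\end{thm}

Let $\mathcal Y\subset\M$ be the closure of the set of matrices $M$ such that $y_0-M(x_0)$ has corank at least $2$ for some $(x_0,y_0)$.

\begin{lem}\label{codim}
The set $\mathcal Y$ has codimension at least $2$. Outside it the fields $\D_i$ are independent.
\end{lem}

\begin{proof}
Since $n<s$, the affine map $M\mapsto y_0-M(x_0)$ takes $\widetilde\M$ onto all $n\times n$ matrices. Corank at least $2$ is a condition of codimension $4$. So the corresponding locus in $\widetilde\M$ has codimension at least $2$. Consider the map
\[
(G,c,h,M)\mapsto GM(x+c)G^{-1}+h(x)\in\widetilde\M,
\]
where $G\in1+\mathfrak n$, $c\in\C$, $M\in\M$, and $h$ is a polynomial of degree less than $s/n$. The coefficients of $y^{n-1}$ and $x^{s-1}$ in the characteristic polynomial determine $h$ and $c$. Then Lemma \ref{nf} determines $G$ and $M$. So the map is injective. Its source and target have equal dimensions, and it preserves the corank condition. The first claim follows.

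Regard $\C[x]^n$, with $y$ acting by $M$, as a module over $\mathcal O=\C[x,y]/(f)$. It is torsion-free of rank one. Where the corank is $1$ it is locally cyclic, hence locally free. So for $M\notin\mathcal Y$ its endomorphism ring is $\mathcal O$.

Suppose that $\sum c_i\D_i$ vanishes at such an $M$. Then $\sum c_iA_i+N$ commutes with $M$ for some $N\in\mathfrak n$, so it equals $\widehat h$ with $h\in\C[x,y]$. Multiplying by $\Pi$ and taking the trace gives $h=\sum c_iR_i+O(z^{-1})$. We have $\res(h\omega_j)=0$ for $\lambda\in\B$, and hence for all $\lambda$. By \eqref{sympl}, $c_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $\D$ be a polynomial field with pushforward $L$. Then $L$ is polynomial: indeed, we will see that $\rho$ is surjective, so a rational function with polynomial pullback has no poles.

Fix any $\lambda$. On the normalization of $\mathcal V_\lambda$ take a generic effective divisor $D$ whose degree is the geometric genus, so that $h^0(D-\infty)=0$. The converse construction in the proof of Theorem \ref{model} applies and gives $M\in\rho^{-1}(\lambda)$. The integral closure of $\mathcal O$ acts on the resulting module $\C[x]^n$. So this module is not locally free at any singular point $(x_0,y_0)$ of $\mathcal V_\lambda$. Therefore $\adj(y_0-M(x_0))=0$, and
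\[
(Lf)(x_0,y_0)=-\tr\bigl(\adj(y_0-M(x_0))\,\D M(x_0)\bigr)=0 .
\]
By Lemma \ref{tang}, $L\in\mathscr L_\B$.

The field $\D-\D_L$ is tangent to the fibers. So it equals $\sum c_i\D_i$ with unique rational $c_i$. By Lemma \ref{codim} the $c_i$ are regular outside a set of codimension $2$, hence polynomial. The converse is Theorem \ref{main}.
\end{proof}

\begin{thm}
The Jacobian of $\varphi$ with respect to $(t,\lambda)$ is a nonzero constant. If $m=0$, the determinant of the $3g$ fields of Corollary \ref{sol} is a nonzero constant times $\rho^*\Delta$. In this case they form a basis of all polynomial fields tangent to $\rho^{-1}(\Sigma)$, so this divisor is free.
\end{thm}

\begin{proof}
Let $\varpi$ be the contraction of the volume form of $\M$ with all the $\D_i$. Over $\B$ we have $\bigwedge d\lambda_k=J\varpi$, where $\pm1/J$ is the Jacobian of $\varphi$. By Lemma \ref{codim}, $J$ is a polynomial. It is homogeneous of weight $\sum\wt\lambda_k-\sum\wt\xi_{l,k}-\sum_{i\in I}i$.

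The eliminated variables $\xi$ have the same weights as the coefficients missing from \eqref{f}, so we may restore both in this count. The weights of all $ns$ variables $\xi$ sum to $ns(n+s)/2$. The weights of all $ns-g$ coefficients sum to
\[
\frac{ns(ns+1)}2-\sum_{i\in I}(ns-i)=\frac{ns(n+s)}2+\sum_{i\in I}i .
\]
So $J$ has weight $0$ and is a nonzero constant. This gives the determinant, and it shows that $\rho$ is a submersion outside $\mathcal Y$.

Saito's criterion \cite{Sai} states that logarithmic fields form a basis exactly when their determinant is a reduced equation of the divisor. For $m=0$ it shows that $\Delta$ is reduced. Then $\rho^*\Delta$ is reduced by Lemma \ref{codim}, and the criterion applies on $\M$.
\end{proof}

\section{Polynomial dynamical systems for hyperelliptic functions of any genus}\label{s7}

Let $n=2$, $s=2g+1$ and $f=y^2-F(x)$, where $F=\sum_l\lambda_{2l}x^{s-l}$. Here $\lambda_0=1$, and $\lambda_{2l}=0$ for $l=1$, $l<0$ and $l>s$. The matrices of $\M$ are Mumford's:
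\[
M=\begin{pmatrix}V&W\\U&-V\end{pmatrix},\qquad F=V^2+UW,
\]
with $U,W$ monic of degrees $g$, $g+1$, and $\deg V<g$. Put $E=E_{01}$ and $Q=\frac12[M',M]$, so that $Q_{10}=U'V-UV'$. We take
\[
\omega_{2j-1}=x^{g-j}\frac{dx}{2y},\qquad r_{2j-1}=\sum_{l=0}^{2j-2}(2j-1-l)\lambda_{2l}\,x^{g+j-1-l}\frac{dx}{2y}.
\]
Summing over all $l$ would give $d(x^{j-g-1}y)$. So $r_{2j-1}$ is exact for $j>g$. For $1\leqslant j\leqslant g$ we get $R_{2j-1}=x^{j-g-1}y+O(z^{-2j-1})$, which yields \eqref{sympl}.

Define the basis $L_0,L_2,\dots,L_{4g-2}$ of $\mathscr L_\B$ by
\begin{gather*}
\sum_{k=1}^{2g}w^{2g-k}L_{2k-2}F=2GF+pF',\\
G=\frac{F'(x)-F'(w)}{x-w},\qquad p=-2\frac{F(x)-F(w)}{x-w}+\frac2sF'(w).
\end{gather*}
Comparison of coefficients shows that these are the fields of \cite[\S2]{B4}. We write $\D_{2k}$ and $\LL_{2k}$ for the lifts of $L_{2k}$.

\begin{thm}
For every $g$,
\begin{align}
\sum_{j=1}^gw^{g-j}\D_{2j-1}M(x)&=-\frac{[M(w),M(x)]}{x-w}-U(w)[E,M(x)],\label{odd}\\
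\sum_{k=1}^{2g}w^{2g-k}\D_{2k-2}M(x)&=\frac{2F(w)M'(x)-F'(w)M(x)-[Q(w),M(x)]}{x-w}\label{even}\\
&\qquad+\frac2sF'(w)M'(x)-Q_{10}(w)[E,M(x)].\nonumber
\end{align}
For $L=L_{2k-2}$ and $1\leqslant i,j\leqslant g$, the coefficients in \eqref{LL} and \eqref{com} are $\alpha^L_{2i-1,2j-1}=\delta_{i+j,k}$ and
\begin{equation}\label{beta}
\beta^L_{2i-1,2j-1}=(k-i-j)\bigl(\mathbf 1_{i\leqslant j}-\mathbf 1_{i+j<k}\bigr)\lambda_{2(k+i-j-1)}+\frac{2k(g-j)}s\lambda_{2k}\,\delta_{i,j+1}.
\end{equation}
\end{thm}

\begin{proof}
Here $\Pi=\frac12(1+M/y)$ and $K=Q/(2F)$. The operation $\red$ adds the multiple of $[E,M]$ that cancels $x^g$ on the diagonal. Modulo $\mathfrak n$ we have $A_{2j-1}=(x^{j-g-1}M)_+$, with generating function $(M(x)-M(w))/(x-w)$. This gives \eqref{odd}.

For the even fields, \eqref{apq} holds with $a=2G$ and $q=-Gy$. The entries of $Q$ have degree at most $2g$ in $x$, so $C_+=-(Q(x)-Q(w))/(x-w)$. From $M^2=F$ we get $[Q,M]=2FM'-F'M$. Substituting in \eqref{DL} gives \eqref{even}.

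The coefficients of $w^{2g-k}$ in $G$ and $p$ are
\[
G_k=\sum_{l<k}(s-l)\lambda_{2l}x^{k-1-l},\qquad p_k=-2\sum_{l<k}\lambda_{2l}x^{k-l}-\frac{2k}s\lambda_{2k}.
\]
By \eqref{nabla}, $\nabla_L\omega_{2j-1}=-\bigl(G_kx^{g-j}+(p_kx^{g-j})'\bigr)dx/2y$. This equals
\[
\Bigl(\sum_{l<k}\bigl(2(k-j)-1-l\bigr)\lambda_{2l}\,x^{g+k-j-1-l}+\frac{2k(g-j)}s\lambda_{2k}\,x^{g-j-1}\Bigr)\frac{dx}{2y}.
\]
Subtract $r_{2(k-j)-1}$, which is zero for $k\leqslant j$ and exact for $k-j>g$. What remains is $\sum_i\beta^L_{2i-1,2j-1}\omega_{2i-1}$ with the coefficients \eqref{beta}. Pairing with $\omega_i$ and $r_i$ finishes the proof.
\end{proof}

Formula \eqref{odd} is the Mumford system \cite{Mum}. For the operators $\LL_{2k}$ we claim no novelty, in view of \cite{BL04,BB23}. Formula \eqref{even} gives all their polynomial dynamical systems at once.

To compare with \cite{B4}, use its coordinates $b_{1,j}=\wp_{1,j}$, $b_{2,j}=\partial_1b_{1,j}$, $b_{3,j}=\partial_1b_{2,j}$, and put $b_i(x)=\sum_{j=1}^gb_{i,2j-1}x^{g-j}$. We have $\tr(\Pi\,dA_1)=U\,dx/2y$, so \eqref{wp} gives $U=x^g-b_1(x)$. The coefficient of $w^{g-1}$ in \eqref{odd} then gives
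\[
V=-\tfrac12b_2(x),\qquad W=(x+2b_{1,1})U+\tfrac12b_3(x).
\]
The coefficient of $x^{g-1}$ in the lower left entry of \eqref{even} yields the following.

\begin{cor}
For every $g$,
\[
\sum_{k=1}^{2g}w^{2g-k}\D_{2k-2}(b_{1,1})=\frac{F'(w)}{2g+1}-U(w)^2+\frac12\bigl(b_3(w)U'(w)-b_3'(w)U(w)\bigr).
\]
\end{cor}

\begin{ex}
For $g=4$ the constant term is
\[
\D_{14}(b_{1,1})=\tfrac19\lambda_{16}-b_{1,7}^2+\tfrac12(b_{3,5}b_{1,7}-b_{3,7}b_{1,5}).
\]
This and the coefficients of $w,\dots,w^6$ are the seven polynomials listed at the end of \cite{B4}. Likewise, \eqref{LL} and \eqref{beta} give the operators $\LL_0,\LL_2,\dots,\LL_{14}$ of \cite[\S8]{B4}.
\end{ex}

\end{document}
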